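# Shortest Confidence Sets for Ranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Confidence sets for the ranks of $n$ normal means are usually built by naming the means that lie significantly above or below a given one. We determine how short such sets can be, and reach the limit by counting these means without naming them, as in non-consonant closed testing. Our procedures have finite-sample coverage for every vector of means. For marginal coverage, their expected size is within a factor $1+\varepsilon$ and an additive constant of the smallest possible, uniformly over $n$ and over all distributions of the means. For simultaneous coverage, we determine, for every such distribution, the distance at which means can be told apart, up to a factor $1+\varepsilon$. For evenly spread means it is $\sqrt{2\log n}$, half the critical difference of Tukey's method. Neither limit can be reached by pairwise declarations.

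## 1. Introduction

Hospitals, schools, neighborhoods and prediction algorithms are routinely put in order on the basis of noisy estimates. It is widely accepted that such a league table should come with confidence intervals for the ranks (Goldstein and Spiegelhalter, 1996). These intervals tend to be wide, and their width is often read as evidence that the data say little about the order. That reading is justified only if no valid method could do much better.

We would therefore like a method that is *honest*, *short* and *adaptive*. It is honest if it has the nominal coverage for every vector of means, however many are tied or nearly tied. It is short if no honest method gives appreciably smaller sets. It is adaptive if it achieves this without being told how the means are spread out.

Bayesian intervals (Laird and Louis, 1989) cover on average over a prior, and the ordinary bootstrap fails near ties (Hall and Miller, 2009; Xie, Singh and Zhang, 2009). Honest methods have been given by Holm (2013), Klein, Wright and Wieczorek (2020), Al Mohamad, Goeman and van Zwet (2022) and Mogstad et al. (2024). These declare the order of individual pairs, with familywise error control, and then count the declarations. Two proposals go beyond this scheme. Al Mohamad, Goeman and van Zwet (2022) also rescale the level of Tukey's method when there are no exact ties, and Al Mohamad et al. (2021) test whole orderings by the partitioning principle. As far as we know, no method has been shown to be short, and the smallest attainable length has not been determined.

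In this paper we solve this problem for independent normal estimates with a common known variance. We start from the observation of Goeman and Solari (2011) that the non-consonant rejections of a closed testing procedure bound the number of false hypotheses in a set, even when none of them can be identified. A rank is such a number. If we bound it directly, the errors of the competitors average out, and only the error of the item itself has to be paid for. We construct honest, adaptive procedures in this way, and prove matching lower bounds that hold even for methods that know the distribution of the means.

Several ingredients are borrowed. Confidence bounds for the number of parameters beyond a threshold were studied by Meinshausen and Rice (2006), Brennan, Vinayak and Jamieson (2020) and Heller and Solari (2024). Ours is a product of e-values (Vovk and Wang, 2021). Its sharp version combines Fourier inversion, as in Jin (2008), with a band-limited minorant in the manner of Beurling and Selberg (see Vaaler, 1985). The marginal lower bound adapts the argument of Pratt (1961). Learning the best acceptance region from the other items is an idea of Yu and Hoff (2018), who considered intervals for means. We implement it by the exponential mechanism (McSherry and Talwar, 2007), whose stability preserves coverage (Zrnic and Jordan, 2023).

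Section 2 derives the bound on counts. Sections 3 and 4 treat simultaneous and marginal coverage, and Section 5 compares the results with those of pairwise methods. Coverage is proved in the text, and the longer calculations are given in the appendices.

## 2. Non-consonant Bounds for Ranks

We observe $X_i=\theta_i+Z_i$, $i=1,\ldots,n$, where $n\ge2$ and the $Z_i$ are independent standard normal, with density $\varphi$ and distribution function $\Phi$. Fix $\alpha\in(0,1)$. A *true ranking* is a permutation $R$ with $R_i<R_j$ whenever $\theta_i<\theta_j$.

A procedure, possibly randomized, returns sets $C_j\subseteq\{1,\ldots,n\}$. It is *marginally honest* if $\mathrm P_\theta(R_j\in C_j)\ge1-\alpha$ for every $\theta$, every true ranking and every $j$. It is *simultaneously honest* if the same holds for the event that $R_j\in C_j$ for all $j$. Our lower bounds use these definitions. Our procedures have the stronger property of covering all true rankings at once.

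We measure a procedure by its average size $\bar C=n^{-1}\sum_j\#C_j$. Write $\mathrm P_G$ and $\mathrm E_G$ for probability and expectation when the means are drawn independently from a distribution $G$, with ties broken at random. Let $F$ and $f$ be the distribution and density of $X_1$ in that case. The distribution $G$ is arbitrary and may depend on $n$. It serves only to measure size, and our procedures do not use it.

Let $N^+(t)=\#\{i:\theta_i>t\}$ and $N^-(t)=\#\{i:\theta_i<t\}$. Every true ranking satisfies

$$
1+N^-(\theta_j)\le R_j\le n-N^+(\theta_j),\tag{1}
$$

so we need lower confidence bounds for these counts. Call $(q,\lambda)$ a *score* if $q$ is a bounded measurable function, $\lambda>0$, $\inf(1+\lambda q)>0$, and

$$
\mathrm E\,q(u+Z)\le 1\{u>0\}\quad\text{for all real }u,\tag{2}
$$

where $Z$ is standard normal. Put $\Lambda=\log(1+\lambda)$ and

$$
T^\pm(t)=\Lambda^{-1}\sum_{i=1}^n\log\bigl\{1+\lambda q\bigl(\pm(X_i-t)\bigr)\bigr\}.
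$$

We claim that, for every $\theta$, every fixed $t$ and every $x\ge0$,

$$
\mathrm P_\theta\{N^\pm(t)<T^\pm(t)-x\}\le e^{-\Lambda x}.\tag{3}
$$

Indeed, $\exp\{\Lambda T^+(t)\}$ is a product of independent positive factors. By (2), a factor has mean at most $1+\lambda$ if $\theta_i>t$, and at most 1 otherwise. The product thus has mean at most $\exp\{\Lambda N^+(t)\}$, and Markov's inequality gives (3). The other sign follows by reflection.

If $q\le1$, this bound is a shortcut for closed testing of the hypotheses $H_i:\theta_i\le t$. Let the local test at level $\delta$ reject $\bigcap_{i\in I}H_i$ when the product of the factors with $i\in I$ exceeds $1/\delta$. No factor exceeds $1+\lambda$, so every $I$ that omits fewer than $T^+(t)-\Lambda^{-1}\log(1/\delta)$ indices is rejected. This can happen without the rejection of any single $H_i$. The bound (3) does not require $q\le1$, a freedom that we use in Section 4.

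## 3. Simultaneous Intervals

### 3.1 The Procedure

We first need simultaneous intervals for the means. It pays to make these shorter where the items are crowded. Let

$$
b=\Phi^{-1}\Bigl(1-\frac{\alpha}{6n}\Bigr),\qquad s_j=\#\{l:|X_l-X_j|\le3b\},\qquad S=\sum_js_j,
$$

and give item $j$ the radius

$$
z_j=\min\Bigl\{b,\ \Phi^{-1}\Bigl(1-\frac{\alpha s_j}{66S}\Bigr)\Bigr\}.
$$

For each integer $h$ with $1\le h\le b$, put $\Lambda_h=-\log\{2\Phi(-h)\}$, so that $\Lambda_h\ge h^2/2$, and let

$$
m_j=\#\{l:|X_l-X_j|\le z_j+h\},\qquad d_j=\frac{m_j\log2+\log(6nb/\alpha)}{\Lambda_h}.
$$

The interval $C_j$ consists of the ranks $k$ that satisfy, for every such $h$,

$$
1+\#\{l:X_l<X_j-z_j-h\}-d_j\ \le\ k\ \le\ n-\#\{l:X_l>X_j+z_j+h\}+d_j.\tag{4}
$$

This resembles Tukey's interval with critical difference $z_j+h$. Many of the implied comparisons may be wrong, and the margin $d_j$ makes up for them.

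To prove that (4) is simultaneously honest, we exclude three events of probability at most $\alpha/3$ each. The first is that $\max_j|Z_j|>b$.

Outside this event, $s_j\le\bar s_j=\#\{l:|\theta_l-\theta_j|\le5b\}$ and $S\ge S_0=\#\{(j,l):|\theta_l-\theta_j|\le b\}$. Hence $|Z_j|>z_j$ implies that $2\Phi(-|Z_j|)<\alpha\bar s_j/(33S_0)$. The second event is that this last inequality holds for some $j$. Its right-hand side is not random, and $\sum_j\bar s_j\le11S_0$ by inequality (13) of Appendix A, applied to the empirical distribution of the means. The probability is therefore at most $\alpha/3$.

For the third event, take the score with $\Lambda=\Lambda_h$ for which $1+\lambda q(x)$ equals $1$ if $x<-h$, equals $1/2$ if $|x|\le h$, and equals $1+\lambda$ if $x>h$. Then $q\le1$ and $\mathrm Eq(Z)=0$. By the monotone likelihood ratio property, $\mathrm P(u+Z>h)/\mathrm P(|u+Z|\le h)$ increases with $u$, so (2) holds. For this score,

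$$
T^+(t)=\#\{l:X_l>t+h\}-\frac{\log 2}{\Lambda_h}\,\#\{l:|X_l-t|\le h\},
$$

and similarly for $T^-$. The third event is that $N^\pm(\theta_j)<T^\pm(\theta_j)-\Lambda_h^{-1}\log(6nb/\alpha)$ for some $j$, some $h$ and one of the signs. By (3), its probability is at most $\alpha/3$.

Outside the three events, $|\theta_j-X_j|\le z_j$ for all $j$. It follows that $N^+(\theta_j)\ge\#\{l:X_l>X_j+z_j+h\}-d_j$, and likewise for $N^-$. By (1), every true rank satisfies (4).

### 3.2 The Optimal Length

To describe the optimal length, put $a=\sqrt{2\log n}$ and

$$
p(t)=G([t-a,t+a]),\qquad \bar p=\int p\,dG,\qquad \nu(t)=\frac{n\bar p}{p(t)}.
$$

The number $\nu(t)$ is an effective multiplicity. It is of order $n$ if the means are evenly spread, and smaller inside a small cluster that accounts for most of the close pairs. Define

$$
\rho(t)=\min\bigl\{a,\sqrt{2\log_+\nu(t)}\bigr\},\qquad W(c)=n\,\mathrm P_G\{|\theta_2-\theta_1|\le c\rho(\theta_1)\}.\tag{5}
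$$

Thus $W(1)$ is essentially the expected number of competitors within distance $\rho$ of an item.

We claim that $\rho$ is the resolution of the problem. For every $\varepsilon\in(0,1/2)$ there is a constant $K$, depending only on $\alpha$ and $\varepsilon$, such that the following two statements hold for all $n$ and all $G$. First, the intervals (4) satisfy

$$
\mathrm E_G\bar C\le(1+\varepsilon)W(1+\varepsilon)+K.\tag{6}
$$

Second, consider any procedure that returns intervals, even one that depends on $G$, and let $\mathcal C$ be the event that all its intervals cover. Then

$$
\mathrm E_G\bigl[1_{\mathcal C}\{W(1-\varepsilon)-\bar C\}_+\bigr]\le\varepsilon W(1-\varepsilon)+K.\tag{7}
$$

In words, intervals that are appreciably shorter than $W(1-\varepsilon)$ rarely cover. In particular, all simultaneously honest intervals have $\mathrm E_G\bar C\ge(1-\alpha-\varepsilon)W(1-\varepsilon)-K$. Even the factor $1-\alpha$ can be attained, although not usefully, by running (4) at a very small level and reporting empty sets with the remaining error probability.

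Both claims are proved in Appendix B. We give the main step towards (7) here. The difficulty is that the ranks are dependent, so that the probability of $\mathcal C$ is not a product.

Write $\theta_j=G^{-1}(V_j)$ with independent uniform $V_j$, and let $R$ be the ranking of the $V_j$. Given $X$ and any randomization of the procedure, the $V_j$ are independent, with densities $\varphi\{X_j-G^{-1}(v)\}/f(X_j)$. Obtain $V^{(j)}$ from $V$ by drawing the $j$th coordinate anew from its conditional density. Say that $j$ is *badly missed* if its rank is at distance at least 2 from $C_j$. Let $u_j$ be the probability, given $X$, $V$ and the randomization, that $j$ is badly missed under $V^{(j)}$. Then

$$
\sum_j\mathrm E_G[1_{\mathcal C}u_j]\le1.\tag{8}
$$

To see this, exchange the old and new values of $V_j$. The $j$th term becomes the probability that $j$ is badly missed under $V$ while all intervals cover under $V^{(j)}$. Moving one item changes every other rank by at most 1, so on this event no other item is badly missed under $V$. These $n$ events are therefore disjoint, which proves (8).

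## 4. Marginal Confidence Sets

### 4.1 A Lower Bound

Define

$$
\beta(t)=\min\Bigl\{\int\psi f:\ 0\le\psi\le1,\ \int\psi(x)\varphi(x-t)\,dx\ge1-\alpha\Bigr\},\qquad B(G)=\int\beta\,dG.
$$

The ratio $f(x)/\varphi(x-t)$ is a mixture of exponentials in $x$, so it is constant or strictly convex. By the Neyman–Pearson lemma, $\beta(t)=F(t+I)$ for some interval $I$, possibly unbounded, with $\mathrm P(Z\in I)=1-\alpha$.

We claim that every marginally honest procedure satisfies

$$
\mathrm E_G\#C_j\ge(n-1)B(G).\tag{9}
$$

To prove this, condition on the other means, and write them as $y_1\le\cdots\le y_{n-1}$. Let $\psi_k(x)$ be the conditional probability that $k\in C_j$ when $X_j=x$. This function does not depend on $\theta_j$. If $\theta_j=y_k$, some true ranking has $R_j=k$, so honesty gives $\int\psi_k(x)\varphi(x-y_k)\,dx\ge1-\alpha$. Hence $\int\psi_kf\ge\beta(y_k)$. Summing over $k\le n-1$ and taking expectations gives (9).

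The argument applies even if the procedure is told $G$ and all means except $\theta_j$. We shall see that this knowledge is worth almost nothing.

### 4.2 Sharp Scores

An item's own uncertainty is now of order 1, so we need to count at a resolution finer than the noise. The bias of a score is described by

$$
g(u)=1\{u>0\}-\Lambda^{-1}\mathrm E\log\{1+\lambda q(u+Z)\},\tag{10}
$$

since $\mathrm E_\theta\{N^+(t)-T^+(t)\}=\sum_ig(\theta_i-t)$. There are scores for which $\|g\|_1=\int|g|$ is arbitrarily small.

To construct them, let $\sigma$ be a probability density in the Schwartz class whose Fourier transform $\hat\sigma$ has compact support. An example is the normalized square of the transform of a smooth, even, compactly supported function. Let $v(u)=1\{u>0\}-c_0/(1+u^2)$. The convolution of $\sigma$ with $1\{u>0\}$ differs from $1\{u>0\}$ by at most a multiple of $1/(1+u^2)$. Its convolution with $1/(1+u^2)$ is at least a positive multiple of $1/(1+u^2)$, because $1+(u-y)^2\le2(1+u^2)(1+y^2)$. For $c_0$ large enough, therefore, $1\{u>0\}-(\sigma*v)(u)$ is nonnegative and integrable.

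For $r>0$, let $k$ be the Schwartz function with transform $\hat\sigma(r\xi)e^{\xi^2/2}$, and put $q=k*v(\cdot/r)$. Then $\mathrm Eq(u+Z)=(\sigma*v)(u/r)$. Thus (2) holds, and the difference between its two sides has an integral proportional to $r$. Since $\int k=1$, the function $q(x)-1\{x>0\}$ is bounded and integrable, so $\int|q(1-q)|<\infty$.

Finally, $\Lambda^{-1}\log(1+\lambda y)$ agrees with $y$ at 0 and 1, and its second derivative is $O(\lambda)$ on bounded sets as $\lambda\to0$. On the range of $q$ it thus differs from $y$ by at most $O(\lambda)|y(1-y)|$. Taking first $r$ and then $\lambda$ small makes $\|g\|_1$ as small as we wish.

### 4.3 The Procedure

We cut the line into short cells. For each cell we list the items that may have their mean in it, and the ranks that such an item may have.

Fix a cell width $w\in(0,1]$. There is a constant $c_\alpha>0$ such that, with $\zeta=c_\alpha w$, extending any interval of standard normal probability $1-\alpha$ by $w$ on both sides adds probability at least $2\zeta$. This is because one of the two excluded tails has probability between $\alpha/2$ and $\alpha$, which confines its endpoint to a compact set. Put $D=\sqrt{2\log(1/\zeta)}$.

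Let $\mathcal A$ be the finite family of closed intervals $A\subseteq[-D-2,D+2]$, with endpoints in $w\mathbb Z$, such that $\mathrm P(s+Z\in A)\ge1-\alpha+\zeta$ for all $s\in[0,w]$. Appendix C shows that it is nonempty. Choose $\eta,\delta>0$ with $e^\eta(\alpha-\zeta)+2\delta\le\alpha$. Take a score from Section 4.2, and put $\kappa=\Lambda^{-1}\log(1/\delta)$.

Draw $U$ uniformly from $[0,1]$. For each $t\in w(\mathbb Z+U)$, draw $A_t\in\mathcal A$ with probability proportional to $\exp(-\eta\,\#\{i:X_i\in t+A\})$. Let $J_t$ be the set of ranks between $1+T^-(t)-\kappa$ and $n-T^+(t+w)+\kappa$. The confidence set is

$$
C_j=\bigcup\{J_t:\ X_j\in t+A_t\}.\tag{11}
$$

Only cells near an observation matter, so for fixed tuning constants the computation takes $O(n^2)$ operations and evaluations of $q$.

To prove that (11) is marginally honest, condition on $U$, and let $[t,t+w)$ be the cell containing $\theta_j$. By (1) and (3), $J_t$ contains every true rank of $j$ with probability at least $1-2\delta$. The probability of selecting any $A$ is at most $e^\eta$ times what it would be if item $j$ were left out of the counts. In that case the selection would be independent of $X_j$. Hence $\mathrm P_\theta(X_j\notin t+A_t)\le e^\eta(\alpha-\zeta)$, and the two error probabilities add up to at most $\alpha$.

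The procedure attains the bound (9) in the following sense. For every $\varepsilon>0$, the tuning constants, the score and a constant $K$ can be chosen, depending only on $\alpha$ and $\varepsilon$, such that

$$
\mathrm E_G\bar C\le(1+\varepsilon)(n-1)B(G)+K\quad\text{for all }n\text{ and all }G.\tag{12}
$$

We prove this in Appendix C. Together, (9) and (12) show that the smallest expected size of marginally honest sets is $\{1+o(1)\}\,nB(G)$ along every sequence for which $nB(G)\to\infty$. No condition on the smoothness or the tails of $G$ is needed.

## 5. Example: The Price of Pairwise Comparisons

Call a method *pairwise* if it declares the order of some pairs of means, all declarations being right with probability at least $1-\alpha$, and lets $C_j$ run from one plus the number of items declared below $j$ to $n$ minus the number declared above $j$. In the marginal version, a separate set of declarations is made for each $j$. The statements about competing methods in this section are proved in Appendix D.

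Consider marginal coverage first, with a fixed continuous $G$. Every pairwise method has $\mathrm E_G\#C_j\ge(1-\alpha)n-o(n)$. In the limit this is no better than ignoring the data and reporting all ranks with probability $1-\alpha$. In contrast, the fraction $B(G)$ in (12) can be arbitrarily small. If $G$ is uniform on $[0,L]$, the symmetric acceptance interval shows that $B(G)\le2\Phi^{-1}(1-\alpha/2)/L$.

For simultaneous coverage, let $G$ be uniform on $[0,ca]$, with $c>0$ fixed. Then $\rho/a\to1$ uniformly on the support. By (6), the intervals (4) contain, on average and in the limit, at most a fraction $1-(1-1/c)_+^2$ of the ranks. For any pairwise method, on the event that its declarations are right, the fraction is at least $1-(1-2/c)_+^2-o_{\mathrm P}(1)$.

Rescaling Tukey's method closes only part of this gap. A rescaled method has the form (4), with $d_j=0$ and a constant critical difference in place of $z_j+h$. It can be honest only if that difference is at least $\{\sqrt2-o(1)\}a$, which leads to a fraction of at least $1-(1-\sqrt2/c)_+^2$. Table 1 gives some values.

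**Table 1.** *Limiting average fraction of ranks in simultaneous intervals, for means uniform on $[0,c\sqrt{2\log n}]$. The middle columns are lower bounds.*

| $c$ | Pairwise methods | Rescaled Tukey | Intervals (4) |
|---|---|---|---|
| 2 | 1.00 | 0.91 | 0.75 |
| 4 | 0.75 | 0.58 | 0.44 |
| 10 | 0.36 | 0.26 | 0.19 |
| large | $4/c$ | $2\sqrt2/c$ | $2/c$ |

## 6. Conclusion

A rank says how many items lie below a given one, and a method that also says which ones pays for the extra information. We have shown that this price can be a factor two in length for simultaneous coverage, and is unbounded for marginal coverage. Non-consonant bounds on counts avoid it. The resulting procedures are honest for every vector of means, and to first order they cannot be improved even by a method designed for the distribution of the means at hand.

The results have limits. They are sharp only when the optimal size is large, and we have not optimized the constants, so we make no claim of improvement for small tables. The simultaneous lower bound concerns intervals, while the optimal marginal sets are randomized and need not be intervals. Unequal variances and dependent estimates have not been treated.

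## Appendix A: Counting Close Pairs

We use some elementary inequalities of the type studied by Alon and Yuster (1995). Let $Y,Y'$ be independent and identically distributed, and put $\omega(d)=\mathrm P(|Y-Y'|\le d)$. Cut the line into half-open cells of length $d$, with probabilities $g_u$. By the Cauchy–Schwarz inequality, $\sum_ug_ug_{u+m}\le\sum_ug_u^2\le\omega(d)$ for every integer $m$. Hence, for any measurable $k\ge0$,

$$
\mathrm E\,k(Y-Y')\le\omega(d)\sum_{m\in\mathbb Z}\ \sup_{|x-md|<d}k(x),\qquad\text{and so}\qquad\omega(Md)\le(2M+1)\,\omega(d)\tag{13}
$$

for positive integers $M$. Moreover, for any interval $I$ of length at most $Md$ and any real $x$,

$$
\mathrm P(Y-Y'\in I)\le(M+2)\,\omega(d),\quad \mathrm E\varphi(Y-Y'-x)\le3\omega(1),\quad \mathrm P(|Y-x|\le d)\le2\sqrt{\omega(d)}.\tag{14}
$$

The first two follow from (13). The third holds because an interval of length $d$ has probability at most $\sqrt{\omega(d)}$. From now on $\omega$ refers to $G$, so that $\bar p=\omega(a)$.

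## Appendix B: Length of Simultaneous Intervals

All $o(\cdot)$ and $O(\cdot)$ terms below are uniform in $G$. Since $\bar C$ and $W$ are at most $n$, we may assume that $n$ is large. We have $b/a\to1$, so conditioning on the errors and applying (14) gives

$$
\mathrm P_G(|X_1-X_2|\le3b\mid Z_1,Z_2)\le14\bar p.\tag{15}
$$

Take $h=\lfloor\varepsilon a/8\rfloor$ in (4). Then $\#C_j\le m_j+2d_j\le\{1+o(1)\}m_j+O(1)$, and $m_j\le s_j$.

If $n\bar p<1$, then $\mathrm E_Gs_j\le15$ and $W(1-\varepsilon)<1$, so both (6) and (7) hold. Assume therefore that $n\bar p\ge1$. By (14), $p\le2\sqrt{\bar p}$, so $\nu\ge\sqrt n/2$. Together with (13), this gives

$$
\rho\ge a/2,\qquad W(1\pm\varepsilon)\ge n\,\omega(a/4)\ge n\bar p/9.\tag{16}
$$

Terms of order $o(n\bar p)$ are thus negligible. Put $M=\log n$.

We first prove (6). Let $r=\mathrm P_G(|X_1-X_2|\le3b)\le14\bar p$. The last inequality of (14), applied to $X_1$, shows that two pairs with one common item are both within distance $3b$ with probability at most $2r^{3/2}$. Consequently,

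$$
\mathrm E_GS^2\le(n+n^2r)^2+2n^2r+8n^3r^{3/2}=O(n^4\bar p^2).
$$

We bound $\mathrm E_G[n^{-1}\sum_jm_j]$ by treating three exceptional contributions separately.

- The event $S>Mn^2\bar p$ contributes at most $\mathrm E_GS^2/(Mn^3\bar p)=o(n\bar p)$.
- Items with $s_j<np(\theta_j)/M$ contribute at most $n\bar p/M$.
- Pairs with $|Z_l-Z_j|>\varepsilon a/4$ contribute $o(n\bar p)$, by (15).

In all other cases $S/s_j\le M^2\nu(\theta_j)$. Since $2\Phi(-z)\le e^{-z^2/2}$ for $z\ge0$, we get

$$
z_j\le\min\Bigl\{b,\sqrt{2\log\{33M^2\nu(\theta_j)/\alpha\}}\Bigr\}\le\rho(\theta_j)+\varepsilon a/8.
$$

Each remaining $l$ counted in $m_j$ therefore has $|\theta_l-\theta_j|\le\rho(\theta_j)+\varepsilon a/2\le(1+\varepsilon)\rho(\theta_j)$. These terms contribute at most $1+W(1+\varepsilon)$, and (6) follows from (16).

For (7) we use the notation of (8), and write $W=W(1-\varepsilon)$. The set

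$$
I_j=\{v\in(0,1):|G^{-1}(v)-\theta_j|\le(1-\varepsilon)\rho(\theta_j)\}
$$

is an interval, of length $\ell_j\le p(\theta_j)$. The $\ell_j$ are independent and lie in $[0,1]$, and their sum has mean $W$. Hence $\mathrm E_G|\sum_j\ell_j-W|\le\sqrt W$.

Let $\mu_j$ be the Lebesgue measure of those $v\in I_j$ for which $j$ would be badly missed if $V_j$ were replaced by $v$. Because $C_j$ is an interval, the other values of $v$ form a subinterval of $I_j$. On this subinterval the rank of $j$ takes at most $\#C_j+2$ values, so its interior contains at most $\#C_j+1$ of the $V_l$, $l\ne j$. It follows that

$$
\#C_j\ge n(\ell_j-\mu_j)-2-\Delta_j,\tag{17}
$$

where $\Delta_j\ge0$ is the supremum of $(n-1)|I|-\#\{l\ne j:V_l\in I\}$ over open subintervals $I$ of $I_j$.

Given $V_j$, the number $N$ of other points in $I_j$ is binomial, with $\mathrm E|N-(n-1)\ell_j|\le\sqrt{n\ell_j}$. Given $N\ge1$ as well, these points are uniform on $I_j$. Their Kolmogorov distance from the uniform distribution exceeds $x$ with probability at most $2e^{-2Nx^2}$ (Massart, 1990), so its mean is at most $\sqrt{\pi/(2N)}$. Thus $\mathrm E_G\Delta_j\le4\,\mathrm E_G\sqrt{n\ell_j}\le4\sqrt W$.

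It remains to bound the $\mu_j$. Call $j$ *typical* if $|Z_j|\le\varepsilon a/4$ and $f(X_j)\le Mp(\theta_j)$. By (14), $\mathrm E_Gf(X_1)=\mathrm E_G\varphi(X_1-\theta_2)\le3\bar p$. Since $\mu_j\le p(\theta_j)$, we obtain

$$
\mathrm E_G[\mu_j;\ j\text{ not typical}]\le\bar p\,\mathrm P(|Z|>\varepsilon a/4)+3\bar p/M=o(\bar p).
$$

For typical $j$ and $v\in I_j$, (16) gives $|X_j-G^{-1}(v)|\le(1-\varepsilon/2)\rho(\theta_j)$. We also have $e^{-\rho^2/2}\ge1/\nu$ and $\rho^2\ge(\log n)/2$. The conditional density of the redrawn $V_j$ at $v$ is therefore at least

$$
\frac{\exp\{-(1-\varepsilon/2)\rho(\theta_j)^2/2\}}{\sqrt{2\pi}\,Mp(\theta_j)}\ \ge\ \frac{n^{\varepsilon/8}}{\sqrt{2\pi}\,Mn\bar p}.
$$

Hence $\mu_j\le\sqrt{2\pi}\,Mn^{1-\varepsilon/8}\bar p\,u_j$ for typical $j$. By (8), we conclude that $\mathrm E_G[1_{\mathcal C}\sum_j\mu_j]=o(n\bar p)$.

Averaging (17) over $j$ now bounds the left-hand side of (7) by $o(n\bar p)+2+5\sqrt W$. By (16), this is at most $\varepsilon W+K$.

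## Appendix C: Size of the Marginal Sets

Here we prove (12). By the Neyman–Pearson lemma, a set with probability $1-\alpha$ under $N(t,1)$ has probability at least $\Phi\{\Phi^{-1}(1-\alpha)-1\}$ under $N(u,1)$ if $|u-t|\le1$. Hence $B(G)\ge\Phi\{\Phi^{-1}(1-\alpha)-1\}\,\omega(1)$. It suffices, therefore, to bound the excess over $(n-1)B(G)$ by a constant plus an arbitrarily small multiple of $(n-1)\omega(1)$.

Let $n_t=\#\{i:\theta_i\in[t,t+w]\}$ and $Y_t=\#\{i:X_i\in t+A_t\}$. Then $\#J_t\le n_t+e_t$, where

$$
e_t=\{N^-(t)-T^-(t)\}_++\{N^+(t+w)-T^+(t+w)\}_++2\kappa.
$$

Thus $\bar C\le n^{-1}\sum_tY_tn_t+n^{-1}\sum_tY_te_t$. Averaging over $U$ turns a sum over the grid into $w^{-1}\int dt$.

We start with the first sum. Fix $y\in[t,t+w]$, and write $\beta(y)=F(y+I)$ as in Section 4.1. The interval $I'=(I+[-w,w])\cap[-D,D]$ has standard normal probability at least $1-\alpha+\zeta$. The smallest closed interval $A$ with endpoints in $w\mathbb Z$ that contains $I'+[0,w]$ therefore belongs to $\mathcal A$. Moreover, $(t+A)\setminus(y+I)$ has Lebesgue measure at most $5w$, and lies within distance $D+2$ of $y$. Hence

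$$
\min_{A\in\mathcal A}F(t+A)\le\beta(y)+5wf^*(y),\qquad f^*(y)=\sup_{|x|\le D+2}f(y+x).\tag{18}
$$

By (13), $\int f^*dG\le c_1D\,\omega(1)$ for an absolute constant $c_1$.

Under the exponential weights, the conditional mean of $Y_t$ exceeds $\min_A\#\{i:X_i\in t+A\}$ by at most $\eta^{-1}$ times the entropy of the weights, and so by at most $\eta^{-1}\log\#\mathcal A$. For a given grid point $t$ it follows that

$$
\mathrm E_G[Y_tn_t]\le nG([t,t+w])\Bigl\{(n-1)\min_{A\in\mathcal A}F(t+A)+1+\eta^{-1}\log\#\mathcal A\Bigr\}.
$$

Integrating over $t$ and using (18), we find that the first sum has expectation at most

$$
(n-1)\{B(G)+5c_1wD\,\omega(1)\}+1+\eta^{-1}\log\#\mathcal A.
$$

Since $D=\sqrt{2\log\{1/(c_\alpha w)\}}$, we can make $wD$ as small as required. Fix such a $w$, and with it $\mathcal A$, $\eta$ and $\delta$.

For the second sum, $Y_t\le\#\{i:|X_i-t|\le D+2\}$. By symmetry between the items, its expectation is at most

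$$
w^{-1}\int_{-D-2}^{D+2}\mathrm E_G\,e_{X_1+x}\,dx.
$$

Leaving item 1 out of $N^\pm-T^\pm$ changes this difference by at most a constant that depends only on the score. For the remaining items, (3) applies conditionally on $X_1$ and the means, and gives $\mathrm E(T^\pm-N^\pm)_+\le1/\Lambda$. By (14), the density of $\theta_2-X_1$ is at most $3\omega(1)$. By (10), the mean of $N^\pm-T^\pm$ over the remaining items, at $X_1$ plus any constant, is therefore at most $3(n-1)\omega(1)\|g\|_1$.

Using $y_+=y+(-y)_+$, we conclude that the second sum has expectation at most

$$
12(D+2)w^{-1}\|g\|_1\,(n-1)\,\omega(1)
$$

plus a constant that does not depend on $n$ or $G$. Choosing a score with $\|g\|_1$ small enough, as Section 4.2 allows, completes the proof.

## Appendix D: Limits of Pairwise Methods

Let $\mathcal E$ be the event that all declarations of a pairwise method are right. Throughout, we condition on any randomization of the method together with $X$.

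In the marginal case, fix $j$ and a continuous $G$. Given $X$ and $\theta_j$, the other means are independent. Let $r_l$ be the smaller of the conditional probabilities of $\theta_l<\theta_j$ and $\theta_l>\theta_j$. It is almost surely positive, and its distribution does not depend on $n$. Fix $\gamma\in(0,1)$. If more than $\gamma n$ declarations concern items with $r_l\ge\gamma$, then $\mathcal E$ has conditional probability at most $(1-\gamma)^{\gamma n}$. Hence

$$
\mathrm E_G[1_{\mathcal E}(n-\#C_j)]\le n\{\gamma+\mathrm P_G(r_l<\gamma)+(1-\gamma)^{\gamma n}\}.
$$

Letting $n\to\infty$ and then $\gamma\to0$ gives $\mathrm E_G\#C_j\ge(1-\alpha)n-o(n)$.

In the simultaneous case, let $G$ be uniform on $[0,ca]$. Fix $\gamma\in(0,1/2)$ and an integer $k\ge\max(2,c/\gamma)$. For each $t=ica/k$, $i=1,\ldots,k-1$, consider the window of items with $|X_l-t|\le(1-\gamma)a$. Given $X$, the means are independent, and the density of $\theta_l$ on $[0,ca]$ is at least $\varphi(\cdot-X_l)$. For large $n$, each item in the window thus has its mean on any specified side of $t$ with probability at least $r=\varphi\{(1-\gamma)a+1\}$. Note that $nr\to\infty$.

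Fix $\xi>0$, and suppose that at least $\xi n^2$ declarations $\theta_j<\theta_l$ are made within one window. Then at least $\xi n/2$ items $j$ have at least $\xi n/2$ partners $l$ each. Select $\lfloor\xi n/4\rfloor$ of these items. Each has at least $\xi n/4$ unselected partners. With conditional probability at least $1-2(1-r)^{\lfloor\xi n/4\rfloor}$, some selected item has its mean above $t$, and the first such item has an unselected partner with its mean below $t$. In that case $\mathcal E$ fails.

Since $\xi$ is arbitrary, only $o_{\mathrm P}(n^2)$ declarations are made within windows on $\mathcal E$. Any two observations in $[0,ca]$ at distance at most $(2-4\gamma)a$ share a window. On $\mathcal E$, the ratio $\bar C/n$ is the fraction of ordered pairs left undecided. By the law of large numbers it is at least $1-\{1-(2-4\gamma)/c\}_+^2-o_{\mathrm P}(1)$. Letting $\gamma\to0$ gives the stated bound.

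Finally, suppose that a rescaled Tukey method has critical difference $0\le\tau\le(1-\gamma)\sqrt2\,a$ for infinitely many $n$. Take $\theta=0$ and a uniformly random true ranking. Coverage for distinct means implies coverage in this situation, by continuity. Let $n_+$ and $n_-$ be the numbers of observations above $\tau/2$ and below $-\tau/2$. Since $\Phi(-\tau/2)\ge n^{-(1-\gamma)^2/2-o(1)}$, we have $n_+n_-/n\to\infty$ in probability along these $n$. The intervals of the top $n_+$ items exclude the lowest $n_-$ ranks. Given $X$, they all cover with probability at most $(1-n_-/n)^{n_+}$, which tends to 0 in probability. The method is therefore not honest.
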